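\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Optimal Error Estimates\\[2mm]
for a Semi-linear Parabolic Problem\\[3mm]
in a Thick Fractal Junction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We study a reaction-diffusion equation in a plane domain $\Omega_\ep$ formed by a fixed body and an $\ep$-periodic row of thin trees, with the conditions
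$\partial_{\bf n}v_\ep+\ep^{\alpha_i}\kappa_i(v_\ep)=\ep^{\beta_i}g^{(i)}_\ep$ on the sides of the branches.
For two branching levels, $\alpha_i,\beta_i\ge1$ and smooth data, Mel'nyk constructed an approximation whose error bound has the leading term $\ep^{1-\rho}$, $\rho>0$.
We obtain the optimal order $\ep$ without the additional smoothness. The constant is independent of the absorption intensities and of the number of branching levels, which may be infinite.
This gives the exact order of the homogenization error in $C([0,T];L^2(\Omega_\ep))$ for all real $\alpha_i$ and $\beta_i$.
We also prove the order $\ep$ in $L^2(0,T;H^1(\Omega_\ep))$. For this estimate, and only on branches with $\alpha_i<1$, we assume that $\kappa_i'$ is Lipschitz at one point.
\end{abstract}

{\bf MSC-classification:} 35B27, 35B40, 35K57, 74K30

\tableofcontents

\section{Introduction}

A thick fractal junction consists of a body and of many thin trees attached to it with a small period $\ep$. Such domains model radiators, absorbers and other devices with a large exchange surface. In computations the problem in the junction is replaced by a homogenized one, so it is important to know the accuracy of this replacement.

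For unbranched rods, approximations with junction layers were justified in \cite{M99}; see \cite{MS} for multi-level junctions. Higher-order approximations for the Laplace equation with Dirichlet conditions on the rods are given in \cite{ABDG}. Gaudiello and Mel'nyk \cite{GM} showed, for an elliptic Signorini problem, that a large boundary interaction leads to the same limit as the Dirichlet condition. Convergence for non-periodic Neumann brushes was proved in \cite{GGM} and, for teeth of general and possibly branched shape, in \cite{AD}. The spectrum of one thin infinite tree was studied in \cite{PWZ}.

The closest work is that of Mel'nyk \cite{M14}, who introduced thick fractal junctions and the problem considered here. For trees with two branching levels and for $\alpha_i,\beta_i\ge1$, he derived the homogenized problem and constructed an approximation. His Theorem~6.1 bounds its error in $C([0,T];L^2)\cap L^2(0,T;H^1)$ by
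\begin{equation}\label{old}
C_\rho\Big(\ep^{1-\rho}+\sum_{\alpha_i>1}\ep^{\alpha_i-1}+\sum_{\beta_i>1}\ep^{\beta_i-1}
+\sum_{\beta_i=1}\|g^{(i)}_\ep-g^{(i)}_0\|_{L^2}\Big),\qquad \rho\in(0,1).
\end{equation}
There the source in the body is of class $C^1$ and compactly supported. The limits $g_0^{(i)}$ are of class $C^1$ and vanish, together with $\partial_{x_2}g_0^{(i)}$, at the ends of the branches. We know of no sharper estimate for this problem.

In this paper we remove the loss $\ep^{-\rho}$, these additional conditions on the data, the restrictions on $\alpha_i,\beta_i$, and the bound on the number of levels. We also prove matching lower bounds.

Section~\ref{s2} contains the problem and describes the results. The outer and inner terms of the asymptotics are defined in Section~\ref{s3}. Section~\ref{s4} gives estimates for the homogenized solution that are uniform in the absorption. The main theorem is stated and proved in Section~\ref{s5}, and its optimality is shown in Section~\ref{s6}.

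\section{Statement of the problem}\label{s2}

Let $\Omega_0\subset\{x\in\R^2:x_2>0\}$ be a bounded Lipschitz domain with $\Omega_0\cap\{x_2<\delta_0\}=(0,a)\times(0,\delta_0)$. Let $\ep=a/N$, $N\in\mathbb N$. We write $\partial_k=\partial_{x_k}$.

A tree is described by a finite or countable set of edges $e$ descending from a trunk $e_0$. Each edge carries open intervals $J_e\subset(0,1)$ and $I_e\subset(-\infty,0)$, of lengths $h_e$ and $l_e$. The interval $J_{e_0}$ is centered at $\frac12$, $h_{e_0}<1$, and $I_{e_0}=(-l_{e_0},0)$. If $e'$ is a child of $e$, then $J_{e'}\subset J_e$ and the upper end of $I_{e'}$ is the lower end of $I_e$. The intervals $J_{e'}$ of different children have disjoint closures. We assume that, for some $\Lambda\ge1$,
\begin{equation}\label{geom}
h_e\le\Lambda l_e,\qquad l_e\le\Lambda,\qquad h_e\le\Lambda h_{e'},\qquad \Lambda^{-1}\le l_{e'}/l_e\le\Lambda .
\end{equation}
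Every finite tree satisfies \eqref{geom}. So does the infinite binary tree whose $n$-th generation has widths $h_{e_0}b^n$ and lengths $l_{e_0}r^n$, where $0<b<\frac12$ and $b\le r\le1$.

The junction $\Omega_\ep$ is the union of $\Omega_0$, of the rods $G_{e,j}=\ep(j+J_e)\times I_e$, $j=0,\dots,N-1$, and of their upper bases. Put $G_e=\bigcup_jG_{e,j}$, $d_e=\ep h_e$ and $D_e=(0,a)\times I_e$. Let $\Upsilon_e$ be the union of the vertical sides of $G_e$. Given \emph{arbitrary} numbers $\mu_e\ge0$, put $\sigma_e=d_e\mu_e/2$ and consider, for $t\in(0,T)$,
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\partial_tv_\ep-\Delta v_\ep+k(v_\ep)&=&f_0&\text{in }\Omega_0,\\
\partial_tv_\ep-\Delta v_\ep+k_e(v_\ep)&=&f_e&\text{in }G_e,\\
\partial_{\bf n}v_\ep+\sigma_e\kappa_e(v_\ep)&=&\frac12d_e\,g_e&\text{on }\Upsilon_e,\\
\partial_{\bf n}v_\ep&=&0&\text{on the rest of }\partial\Omega_\ep,\\
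v_\ep|_{t=0}&=&0.
\end{array}\right.
\end{equation}
The functions $k,k_e,\kappa_e\in C^1(\R)$ vanish at zero and, as in \cite{M14},
\begin{equation}\label{mon}
0<c_1\le k',\,k_e',\,\kappa_e'\le c_2 .
\end{equation}
The only assumption on the data is that
\begin{equation}\label{M}
M^2:=\|f_0\|^2_{L^2(\Omega_0\times(0,T))}+\sum_eh_e\int_0^T\!\!\int_{D_e}\big(f_e^2+|\partial_1f_e|^2+g_e^2+|\partial_1g_e|^2\big)<\infty .
\end{equation}
The data and the numbers $\mu_e$ may depend on $\ep$.

Set $E(\psi)=\int_{\Omega_\ep}|\nabla\psi|^2+\sum_e\sigma_e\int_{\Upsilon_e}\psi^2$, and let $E(\psi;U)$ be the same integrals over a part $U$ of the junction. Let $X$ be the space of all $\psi\in H^1(\Omega_\ep)$ with $\|\psi\|_X^2:=\|\psi\|^2_{L^2}+E(\psi)<\infty$. Define
\begin{align*}
\langle\mathcal Au,\psi\rangle&=\int_{\Omega_\ep}\nabla u\cdot\nabla\psi+\int_{\Omega_0}k(u)\psi
+\sum_e\Big(\int_{G_e}k_e(u)\psi+\sigma_e\int_{\Upsilon_e}\kappa_e(u)\psi\Big),\\
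\langle\mathcal F,\psi\rangle&=\int_{\Omega_0}f_0\psi+\sum_e\Big(\int_{G_e}f_e\psi+\frac{d_e}2\int_{\Upsilon_e}g_e\psi\Big).
\end{align*}
A weak solution is a function $v_\ep\in L^2(0,T;X)\cap H^1(0,T;X^*)$ with $\partial_tv_\ep+\mathcal Av_\ep=\mathcal F$ and $v_\ep(0)=0$. It exists and is unique by the theory of monotone operators \cite{Sh}.

The problem of \cite{M14} has seven edges, on the levels $i=0,1,2$, and the conditions
\begin{equation}\label{power}
\partial_{\bf n}v_\ep+\ep^{\alpha_i}\kappa_i(v_\ep)=\ep^{\beta_i}g_\ep^{(i)},\qquad
\|g^{(i)}_\ep\|_{L^2}+\|\partial_1g^{(i)}_\ep\|_{L^2}\le{\rm const}.
\end{equation}
It takes the form \eqref{P} when $k(0),k_i(0),\kappa_i(0)$ are moved to the right-hand sides. On level $i$ one gets
\[
\mu_e=2h_e^{-1}\ep^{\alpha_i-1},\qquad g_e=2h_e^{-1}\big(\ep^{\beta_i-1}g^{(i)}_\ep-\ep^{\alpha_i-1}\kappa_i(0)\big).
\]

\subsection{Features of the investigation}

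\begin{enumerate}
\item The homogenized problem \eqref{H} is the one found in \cite{M14}, with $\mu_e$ kept as parameters. For large $\mu_e$ its solution has layers of length $\mu_e^{-1/2}$, which may be longer or shorter than the width of a rod. Our inner problems therefore contain Robin conditions, and all estimates are uniform in their coefficients.

\item Under \eqref{M} the coefficients of the inner terms need not be differentiable in time. We show that they have a quarter of a derivative, and that this is enough. The use of half-order time derivatives in parabolic energy estimates is classical \cite{Kap,LM}.

\item Strong nonlinear absorption leaves a residual that can be much larger than $\ep$. It is concentrated where the absorption damps it, and a time-dependent weight shows that its effect in $L^2$ is of order $\ep$.

\item Theorem~\ref{main} has the following consequences for the junction of \cite{M14} with the conditions \eqref{power} and any $f_0\in L^2(\Omega_0\times(0,T))$. Both hold for small $\ep$, with $C$ independent of $\ep$.
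\end{enumerate}

\begin{corollary}\label{cor1}
Let $\alpha_i,\beta_i\ge1$, and let $g^{(i)}_\ep\to g_0^{(i)}$ in $L^2$ when $\beta_i=1$. Let $v_0$ solve the $\ep$-independent homogenized problem of {\rm\cite{M14}}, and let $R_\ep$ be the function \eqref{R} built from $v_0$. Then
\[
\max_{[0,T]}\|v_\ep-v_0\|_{L^2(\Omega_\ep)}+\|v_\ep-R_\ep\|_{L^2(0,T;H^1(\Omega_\ep))}
\]
is bounded by \eqref{old} with $\rho=0$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $\alpha_i,\beta_i$ be any real numbers, let $\kappa_i(0)=0$, and let $v$ solve \eqref{H}. Then
\begin{equation}\label{plane}
\max_{[0,T]}\|v_\ep-v\|_{L^2(\Omega_\ep)}\le C\Big(\ep+\sum_i\ep^{\beta_i}\min\big\{1,\ep^{-(1+\alpha_i)/2}\big\}\Big).
\end{equation}
For every choice of $\alpha_i,\beta_i$, this order is attained within the stated class of data.
\end{corollary}

If $\kappa_i(0)\ne0$, then \eqref{plane} holds with $\min(\alpha_i,\beta_i)$ in place of $\beta_i$.

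\section{Terms of the asymptotics}\label{s3}

In Sections~\ref{s3}--\ref{s5}, the positive constants $c,C,\ep_0$ depend only on $\Omega_0,h_{e_0},l_{e_0},\Lambda,c_1,c_2$, and $\asymp$ denotes two-sided bounds with such constants. The tree is finite until the last step of the proof of Theorem~\ref{main}. We extend the data by zero outside $(0,T)$, solve all problems for $t>0$, and extend the solutions by zero to $t<0$.

In a rod, $y$ denotes the signed distance from its axis, $\av\psi$ the mean of $\psi$ over a cross-section, and $\{\psi\}$ the mean of its two lateral traces. On every cross-section,
\begin{gather}
d_e\big(\{\psi\}-\av\psi\big)=\int y\,\partial_1\psi\,dx_1,\label{id}\\
d_e\{\psi^2\}\le C\!\int\big(\psi^2+d_e^2|\partial_1\psi|^2\big)dx_1,\qquad
\int\psi^2dx_1\le Cd_e\{\psi^2\}+Cd_e^2\!\int|\partial_1\psi|^2dx_1.\label{fr}
\end{gather}
The identity \eqref{id} is the one used in \cite{M14}.

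\subsection{The outer term}

A \emph{node} $p$ is either the lower end of an edge that has children, or the root $p_0$ at $x_2=0$. We write $e\sim p$ for the edges meeting at $p$. At the root we count the body as an additional edge $+$, with
\[
J_+=(0,1),\qquad I_+=(0,\delta_0),\qquad h_+=1,\qquad l_+=\delta_0,\qquad\mu_+=0 .
\]
Sums $\sum_e$ without reference to a node do not include $+$.

Let $h_p$ be the width of the upper edge at $p$, and put $d_p=\ep h_p$, $l_p=\frac12\min_{e\sim p}l_e$. By \eqref{geom}, a bounded number of edges meet at $p$, they satisfy $h_e\asymp h_p$ and $l_e\asymp l_p$, and $h_p\le Cl_p$. We choose $\ep_0$ so that $d_p\le l_p/4$ for $\ep<\ep_0$.

The vertical distance from the node under consideration is denoted by $s$. The \emph{star} $(p,j)$ is the union of the parts $\{s<l_p\}$ of the rods $G_{e,j}$, $e\sim p$. Different stars are disjoint. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $\chi_p=\chi(s/l_p)$.

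The outer term is the multi-sheeted function $v=(v_+,(v_e))$ that vanishes at $t=0$ and satisfies
\begin{equation}\label{H}
\left\{\begin{array}{ll}
\partial_tv_+-\Delta v_++k(v_+)=f_0&\text{in }\Omega_0,\\[1mm]
\partial_tv_e-\partial_2^2v_e+k_e(v_e)+\mu_e\kappa_e(v_e)=f_e+g_e&\text{in }D_e,\\[1mm]
v_e|_{s=0}\text{ is the same for all }e\sim p,\quad \sum_{e\sim p}h_eq_{p,e}=0&\text{at each node }p,
\end{array}\right.
\end{equation}
where $q_{p,e}(x_1,t)=\partial_sv_e|_{s=0}$. Neumann conditions hold at the free ends of the edges and on the rest of $\partial\Omega_0$. The problem is understood weakly in the triple $\mathbf H\subset\mathbf V\subset\mathbf H^*$, where
\[
\|u\|_{\mathbf V}^2=\int_{\Omega_0}u_+^2+\sum_eh_e\!\int_{D_e}u_e^2,\qquad
\|u\|^2_{\mathbf H}=\|u\|^2_{\mathbf V}+\int_{\Omega_0}|\nabla u_+|^2+\sum_eh_e\!\int_{D_e}\big(|\partial_2u_e|^2+\mu_eu_e^2\big).
\]
The space $\mathbf H$ consists of all functions of finite norm that are continuous at the nodes. Existence and uniqueness again follow from monotonicity. We regard $v$ as a function on $\Omega_\ep$ by restricting $v_e$ to $G_e$.

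Let $q_p=(q_{p,e})_{e\sim p}$. At the root we write $q_+=q_{p_0,+}$, and we add to $q_{p_0}$ the component $q_*=\partial_1v_+|_{x_2=0}$.

\subsection{The inner terms}

Call an edge \emph{strong} if $\mu_el_e^2>\Lambda$, and \emph{weak} otherwise. Put $\lambda_e=(\mu_e\kappa_e'(0))^{1/2}$ for strong edges and $\lambda_e=0$ for weak ones.

Dilate the star $(p,j)$ by the factor $1/d_p$ and prolong its rods to infinity. This gives a domain $\Pi$ made of half-strips $\Pi_e$, $e\sim p$, with widths $b_e=h_e/h_p\in[c,1]$ and vertical sides $\Gamma_e$. We denote the dilated point by $\xi$, put $z=s/d_p$, and keep the notation $y,\av\cdot,\{\cdot\}$ in each half-strip. Set
\begin{gather*}
\nu_e=d_p\lambda_e,\qquad\hat\nu_e=\min(1,\nu_e),\qquad\gamma_e=\tfrac12b_e\nu_e^2,\\
a_p(Z,\psi)=\sum_{e\sim p}\Big(\int_{\Pi_e}\nabla Z\cdot\nabla\psi+\gamma_e\int_{\Gamma_e}Z\psi\Big).
\end{gather*}
In this subsection ``energy'' refers to $a_p$. For a vector $q=(q_e)$ with $\sum b_eq_e=0$, we seek $Z\in H^1_{loc}(\Pi)$ of finite energy such that
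\begin{equation}\label{Z}
a_p(Z,\psi)=\sum_{e\sim p}b_eq_e\Big(\av\psi_e(0)+\int_0^\infty\nu_e\ee^{-\nu_ez}\big(\{\psi\}_e-\av\psi_e\big)\,dz\Big)
\end{equation}
for all $\psi$ of finite energy. If all $\nu_e=0$, then $Z+q_ez$ is a layer solution of the kind used in \cite{M14}.

\begin{prop}\label{pZ}
Problem \eqref{Z} has a unique solution $Z=Z[q]$, normalized to vanish at the upper infinity if all $\nu_e=0$. It is linear in $q$. If $|q|\le1$, then in each $\Pi_e$
\begin{gather}
|Z|\le C\ee^{-c\hat\nu_ez},\label{Z1}\\
\int_{\Pi_e\cap\{z>\rho\}}|\nabla Z|^2+\gamma_e\int_{\Gamma_e\cap\{z>\rho\}}Z^2
\le C\big(\hat\nu_e\ee^{-c\hat\nu_e\rho}+\ee^{-c\rho}\big)\le\frac C{1+\rho}\qquad(\rho\ge0),\label{Z2}\\
|\partial_z\av Z|\le C\nu_e\quad\text{if }\nu_e\le1 .\label{Z3}
\end{gather}
If $\nu_e=0$, then $|Z-n_e|\le C\ee^{-cz}$ for some constant $n_e$.
\end{prop}

\begin{proof}
(1) \emph{Existence.} Poincar\'e's inequality holds in $\Pi^1=\Pi\cap\{z<1\}$ with a uniform constant. The functional $\sum b_eq_e\av\psi_e(0)$ vanishes on constants, so it is bounded by $C\|\nabla\psi\|$. If $\nu_e\le1$, the integral in \eqref{Z} is at most $C\nu_e^{1/2}\|\nabla\psi\|$ by \eqref{id}. If $\nu_e>1$, it is at most $\nu_e^{1/2}\|\{\psi\}\|_{L^2}+\sup|\av\psi|$, which is bounded by $Ca_p(\psi,\psi)^{1/2}$ by \eqref{fr}. The Riesz theorem gives $Z$, with $a_p(Z,Z)\le C$.

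(2) \emph{Expansion in a half-strip.} Omit the index $e$. Let $\eta\in[0,\pi/b)$ solve $\eta\tan(\eta b/2)=\gamma$. Then $\eta\asymp\hat\nu$, and $0\le\nu-\eta\le C\nu^3$ if $\nu\le1$. By \eqref{Z},
\[
\Delta Z=q\nu\ee^{-\nu z}\ \text{ in }\Pi_e,\qquad
\partial_{\bf n}Z+\gamma Z=\tfrac12bq\nu\ee^{-\nu z}\ \text{ on }\Gamma_e .
\]
A particular solution is
\[
P=0\ \ (\nu=0),\qquad P=\frac q\nu\big(\ee^{-\nu z}-\cos(\eta y)\ee^{-\eta z}\big)\ \ (0<\nu\le1),\qquad P=\frac q\nu\ee^{-\nu z}\ \ (\nu>1).
\]
In the middle case $|P|+|\nabla P|\le C\nu\ee^{-c\nu z}$. In all cases $P$ satisfies \eqref{Z1} and \eqref{Z2}. Separation of variables gives
\begin{equation}\label{modes}
Z=P+n_e\cos(\eta y)\ee^{-\eta z}+\widetilde Z .
\end{equation}
Here $\widetilde Z$ is the sum of the higher modes. They are orthogonal in energy, the $m$-th decays at a rate at least $m\pi$, and the normalized transverse eigenfunctions are uniformly bounded. Hence the energy and the squared $H^1$-norm of $\widetilde Z$ on $\{z>\rho\}$ are at most $C\ee^{-2\pi\rho}$, and $|\widetilde Z|\le C\ee^{-z}$ for $z\ge1$.

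(3) \emph{The coefficients $n_e$ are bounded.} Let $n$ be the mean of $Z$ over $\Pi^1$, so that $\|Z-n\|_{L^2(\Pi^1)}\le C$. Averaging \eqref{modes} over $\Pi_e\cap\Pi^1$ gives $n_e=t_en+O(1)$ with $t_e\asymp1$. It remains to bound $n$.

If some $\nu_e>1$, then $|n|\le C$ by \eqref{fr}. If all $\nu_e=0$, this follows from the normalization. Otherwise, test \eqref{Z} with $\chi(z/\rho)$ and let $\rho\to\infty$. We obtain
\[
0=\sum_{e\sim p}\gamma_e\int_{\Gamma_e}Z=\sum_{e\sim p}\nu_e\big(t'_en+O(1)\big),\qquad t'_e\asymp1,
\]
so again $|n|\le C$. This proves \eqref{Z2}, and also the pointwise bounds for $Z$ and $Z-n_e$ when $z\ge1$.

(4) \emph{Boundedness in $\Pi^1$.} We use Stampacchia's truncation \cite{St}. Let $K\ge1+\sup_{z\ge1}|Z|$, and test \eqref{Z} with $\psi=(Z-K)_+$, which vanishes for $z\ge1$. An edge with $\nu_e\le1$ contributes at most $C\|\nabla\psi\|_{L^1}$ to the right-hand side. An edge with $\nu_e>1$ contributes
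\[
-q_e\int_{\Pi_e}\ee^{-\nu_ez}\partial_z\psi+\gamma_e\int_{\Gamma_e}P\psi
\le\|\nabla\psi\|_{L^1}+\gamma_e\int_{\Gamma_e}Z\psi .
\]
Thus $\|\nabla\psi\|_{L^2}^2\le C\|\nabla\psi\|_{L^1}$. Sobolev's inequality in each rectangle of $\Pi^1$ gives
$(K'-K)|\{Z>K'\}|^{1/4}\le C|\{Z>K\}|^{1/2}$ for $K'>K$. Iteration yields $Z\le C$. The same argument applies to $-Z$.

(5) Test functions depending only on $z$ show that $\partial_z^2\av Z=\nu_e^2\{Z\}$. Integrating from infinity and using \eqref{Z1}, we get \eqref{Z3}.
\end{proof}

At the root, $\Pi_+=(0,1)\times(0,\infty)$ and $Z[q]=q_+Z_0$. By uniqueness $Z_0$ is even in $y$. We denote its limit in $\Pi_+$ by $n_+$.

One more function is needed for the tangential derivative. Fix a smooth function $\zeta(\xi)$, even in $y$, with compact support in $(0,1)\times[0,1)$ and equal to $1$ on $J_{e_0}\times\{0\}$. Let $Y=-y\zeta$ in $\Pi_+$ and $Y=0$ in $\Pi_{e_0}$. Let $Z_*$ minimize the energy among the functions $Y+\psi$, where $\psi\in H^1(\Pi)$ is odd in $y$ and vanishes on $\Gamma_+$. On $J_{e_0}\times\{0\}$, the lower trace of $Z_*$ exceeds the upper one by $y$.

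\begin{prop}\label{pZs}
We have $|Z_*|\le C\ee^{-cz}$ and $\av{Z_*}=0$. The energy of $Z_*$ on $\{z>\rho\}$ is at most $C\ee^{-c\rho}$. There is a function $\phi$ with $|\phi(z)|\le C\ee^{-cz}$ such that
\begin{equation}\label{Zs}
a_{p_0}(Z_*,\psi)=\int_0^\infty\phi(z)\big(\psi(1,z)-\psi(0,z)\big)\,dz\qquad\forall\,\psi\in H^1(\Pi).
\end{equation}
\end{prop}

\begin{proof}
The minimizer exists by Poincar\'e's inequality for odd functions, and its energy does not exceed that of $Y$. By parity, $a_{p_0}(Z_*,\psi)=0$ for every $\psi\in H^1(\Pi)$ vanishing on $\Gamma_+$. Only odd modes occur in $Z_*$, and they decay at a rate at least $\pi$. Step (4) above applies to $Z_*-Y$, since $\nabla Y$ is bounded and $\gamma_+=0$.

Odd reflection in $\Gamma_+$, and even reflection in the adjacent part of $\{\xi_2=0\}$, extend $Z_*$ harmonically to a fixed neighborhood of $\overline\Gamma_+$. So $\phi=\partial_{\xi_1}Z_*(0,\cdot)=\partial_{\xi_1}Z_*(1,\cdot)$ has the stated bound, and \eqref{Zs} is Green's formula.
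\end{proof}

\section{Estimates for the homogenized problem}\label{s4}

Put $S=(0,a)\times(0,\delta_0/2)$.

\begin{lemma}\label{l1}
The following quantities are at most $CM^2$:
\begin{gather*}
\sup_t\|v\|^2_{\mathbf H}+\int\big(\|v\|_{\mathbf H}^2+\|\partial_tv\|^2_{\mathbf V}\big)dt,\qquad\int\|v_+\|^2_{H^2(S)}dt,\\
\sup_t\sum_eh_e\int_{D_e}|\partial_1v_e|^2+\sum_eh_e\int\!\!\int_{D_e}\big(|\partial_1\partial_2v_e|^2+(1+\mu_e)|\partial_1v_e|^2\big).
\end{gather*}
The $H^2$-bound also holds, over a period, for the extension of $v_+$ that is even and $2a$-periodic in $x_1$.
\end{lemma}

\begin{proof}
Problem \eqref{H} is the gradient flow in $\mathbf V$ of a convex functional comparable to $\|\cdot\|^2_{\mathbf H}$, with a right-hand side in $L^2(\R;\mathbf V)$ and zero initial value. It may therefore be tested with both $v$ and $\partial_tv$ \cite[Theorem~3.6]{Br}. This gives the first bound.

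For $x_2<\delta_0$, extend $v$ and the data evenly and $2a$-periodically in $x_1$. The extension is a weak solution on the resulting cylinder. Let $D$ be a difference quotient in $x_1$. Let $\zeta_0(x_2)$ be a cutoff equal to $1$ for $x_2\le\delta_0/2$ and to $0$ near $\delta_0$. Test the equation for $Dv$ with $\zeta_0^2Dv$.

By \eqref{mon}, the nonlinear terms control $c_1(1+\mu_e)h_e\|Dv_e\|^2$. In the body we use
$|\int Df_0\,\zeta_0^2Dv_+|\le\|f_0\|\,\|\zeta_0\partial_1Dv_+\|$, and in $D_e$ we use $\|D(f_e+g_e)\|\le\|\partial_1(f_e+g_e)\|$. The term containing $\zeta_0'$ is absorbed with the help of the first bound. Letting the step tend to zero gives the last bound and the bound for $\nabla\partial_1v_+$. The equation then bounds $\partial_2^2v_+$.
\end{proof}

Put $F_e=f_e+g_e-k_e(v_e)-\partial_tv_e$, and $F_+=-\partial_2^2v_+$ in $S$. For almost every $(x_1,t)$,
\begin{equation}\label{ode}
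-\partial_2^2v_e+m_e=F_e,\qquad m_e:=\mu_e\kappa_e(v_e),\quad m_+:=0 .
\end{equation}
By Lemma~\ref{l1}, $\|F_+\|^2_{L^2}+\sum h_e\|F_e\|^2_{L^2}\le CM^2$, the norms being taken in space and time.

For a function $q(t)$ with Fourier transform $\hat q$, define
\[
\|q\|_p^2=\int_\R\big(l_p^{-1}+|\omega|^{1/2}\big)|\hat q(\omega)|^2d\omega .
\]
Let $1_\tau$ be the indicator of $\{t<\tau\}$. We use three standard scale-invariant properties of $H^{1/4}(\R)$: Sobolev's inequality, Hardy's inequality, and the boundedness of multiplication by $1_\tau$ (for the last two see \cite[Ch.~1, \S11]{LM}). Together they give
\begin{equation}\label{quarter}
\|q\|^2_{L^4(\R)}+\int_\R\frac{|q(t)|^2}{|t-\tau|^{1/2}}\,dt+\|1_\tau q\|_p^2\le C\|q\|_p^2\qquad\forall\,\tau\in\R .
\end{equation}

\begin{lemma}\label{l2}
The numbers $Y_p=h_p^3\int_0^a\|q_p(x_1,\cdot)\|_p^2\,dx_1$ satisfy $\sum_pY_p\le CM^2$.
\end{lemma}

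\begin{proof}
Suppose that functions $u_e(s)$, $e\sim p$, satisfy the node conditions in \eqref{H} and the equations $-u_e''+V_eu_e=\varphi_e$, with bounded $V_e\ge0$. We claim that, for $0<\rho\le l_p$,
\begin{equation}\label{kato}
\sum_{e\sim p}|u_e'(0)|\le C\sum_{e\sim p}\int_0^\rho|\varphi_e|
+C\min\Big\{\frac1\rho\sum_{e\sim p}\int_0^\rho|u_e'|,\ \frac1{\rho^2}\sum_{e\sim p}\int_0^\rho|u_e|\Big\}.
\end{equation}
Put $\chi^\rho=\chi(s/\rho)$. As in Kato's inequality, test the equations with $h_e\chi^\rho u_e(u_e^2+\delta)^{-1/2}$, sum over $e$, and let $\delta\to0$. The terms at the node cancel, and
\[
\sum h_e\int V_e|u_e|\chi^\rho\le\sum h_e\int\big(|\varphi_e|\chi^\rho-|u_e|'(\chi^\rho)'\big).
\]
This bounds $\int|u_e''|\chi^\rho$. Moreover, $u_e'(0)=-\int(u_e''\chi^\rho+u_e'(\chi^\rho)')$. Estimating the terms with $(\chi^\rho)'$ either directly or after an integration by parts gives \eqref{kato}.

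Apply the first alternative to \eqref{ode}, with $\rho=l_p$. Since $h_p\le\min(1,Cl_p)$,
\begin{equation}\label{q0}
h_p^3l_p^{-1}\sum_{e\sim p}|q_{p,e}|^2\le C\sum_{e\sim p}h_e\int_0^{l_p}\big(F_e^2+|\partial_2v_e|^2\big)ds .
\end{equation}
Next apply the second alternative to $u=v(t+\rho^2)-v(t)$. Here $V_e\ge0$ because $\kappa_e$ is increasing. For $q=q_{p,e}(x_1,\cdot)$ we find
\[
\|q(\cdot+\rho^2)-q\|_{L^2(\R)}\le C\sum_{e'\sim p}\int_0^\rho\big(\|F_{e'}\|_{L^2(\R)}+\|\partial_tv_{e'}\|_{L^2(\R)}\big)ds .
\]
Now $\int|\omega|^{1/2}|\hat q|^2d\omega$ is a constant multiple of $\int_0^\infty\rho^{-2}\|q(\cdot+\rho^2)-q\|^2d\rho$. By the classical Hardy inequality, the part $\rho<l_p$ is at most $C\sum_{e'}\int_0^{l_p}(\|F_{e'}\|^2+\|\partial_tv_{e'}\|^2)ds$. The part $\rho>l_p$ is at most $4l_p^{-1}\|q\|^2$, which is covered by \eqref{q0}. Integrate in $x_1$, sum over $p$, and use Lemma~\ref{l1}.

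It remains to treat $q_*$. For a function in $L^2(\R;H^2)\cap H^1(\R;L^2)$ on a cylinder, the boundary trace of the gradient belongs to $L^2(\R;H^{1/2})\cap H^{1/4}(\R;L^2)$ \cite[Ch.~4, \S2]{LM}. Apply this to the periodic extension of $v_+$.
\end{proof}

For each edge put
\[
m_e^0=-\sum_{p\sim e}\chi_p\,q_{p,e}\,\lambda_e\ee^{-\lambda_es},\qquad
\Phi_e(x_1,t)=\|F_e\|_{L^2(I_e)}+\sum_{p\sim e}l_p^{-1/2}|q_p| .
\]
The sums run over the one or two nodes of $e$. By the two lemmas,
\begin{equation}\label{Phi}
\sum_eh_e^3\iint\Phi_e^2\,dx_1dt\le CM^2 .
\end{equation}

\begin{lemma}\label{l3}
Let $e$ be strong. For almost every $(x_1,t)$ the following hold.

{\rm(a)} $m_e-m_e^0=m_e^1+\sum_{p\sim e}m_{e,p}$, where $\|m^1_e\|_{L^2(I_e)}\le C\Phi_e$, the function $m_{e,p}$ vanishes for $s>l_p/2$, and $|m_{e,p}|\le C\lambda_e|q_p|\ee^{-c\lambda_es}$.

{\rm(b)} If $|\kappa_e'(u)-\kappa_e'(0)|\le L_e|u|$ for all $u$, then
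\[
\|m_e-m_e^0\|_{L^2(I_e)}\le C\Phi_e+CL_e\lambda_e^{1/2}\|v_e\|_{L^\infty(I_e)}\sum_{p\sim e}|q_p| .
\]
\end{lemma}

\begin{proof}
(a) Write $m_e=Vv_e$, with $c_1\mu_e\le V\le c_2\mu_e$. Let $u$ solve $-u''+Vu=F_e$ on $I_e$ with homogeneous Neumann conditions. Then $c_1\mu_e\|u\|\le\|F_e\|$. Put $\lambda=(c_1\mu_e)^{1/2}$, so that $\lambda\asymp\lambda_e$ and $\lambda l_e\ge c$. The maximum principle gives
\[
|v_e-u|\le\sum_{p\sim e}|q_{p,e}|\frac{\cosh\lambda(l_e-s)}{\lambda\sinh\lambda l_e}.
\]
Therefore
\begin{equation}\label{mb}
|m_e|+|m_e^0|\le c_2\mu_e|u|+C\sum_{p\sim e}\lambda_e|q_p|\ee^{-c\lambda_es}.
\end{equation}
On $\{s<l_p/2\}$, define $m_{e,p}$ by truncating $m_e-m_e^0$ at the levels $\pm C\lambda_e|q_p|\ee^{-c\lambda_es}$. The $L^2$-norm of $\lambda_e\ee^{-c\lambda_es}$ on $\{s>l_p/2\}$ is at most $Cl_p^{-1/2}$, so the remainder $m_e^1$ has the stated bound.

(b) Put $\widetilde m=m_e-\lambda_e^2v_e$. The function $w=v_e-\lambda_e^{-2}m_e^0$ satisfies homogeneous Neumann conditions. It solves $-w''+\lambda_e^2w=F_e-\widetilde m$ up to terms containing derivatives of $\chi_p$, whose $L^2$-norm is at most $C\sum l_p^{-1/2}|q_p|$. Hence
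\[
\|m_e-m_e^0\|\le\lambda_e^2\|w\|+\|\widetilde m\|\le C\Phi_e+2\|\widetilde m\| .
\]
Finally, $|\widetilde m|\le C\min(1,L_e|v_e|)\,|m_e|$, and we apply \eqref{mb}.
\end{proof}

\section{Asymptotic approximation}\label{s5}

A bar denotes averaging in $x_1$ over each interval $(\ep j,\ep(j+1))$, and an index $j$ selects the value on that interval. Similar averages of the limit solution are used in \cite{AD}. Let $v^\sharp=v_+$ in $\Omega_0$ and $v^\sharp=\bar v_e$ in $G_e$.

The layer term $W$ vanishes outside the stars. In the star $(p,j)$ it is
\[
W=\begin{cases}
d_p\chi_p\,Z[\bar q_{p,j}](\xi),&p\ne p_0,\\
\ep\chi_{p_0}\big(\bar q_{+,j}Z_0(\xi)+\bar q_{*,j}Z_*(\xi)\big),&p=p_0,\ x_2<0,\\
\ep\chi_{p_0}\big(\tilde q_+\,(Z_0(\xi)-n_+)+\bar q_{*,j}Z_*(\xi)\big),&p=p_0,\ x_2>0.
\end{cases}
\]
Here $\tilde q_+$ is continuous in $x_1$, equals $\bar q_{+,j}$ on $\ep(j+J_{e_0})$, is affine between these intervals, and is constant on the two end pieces of $(0,a)$. Since $Z_0$ is even and $Z_*=0$ on $\Gamma_+$, the restriction of $W$ to the body belongs to $H^1(\Omega_0)$.

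Let $B=0$ in the rods. In $\Omega_0$ put
\begin{gather*}
B=\ep n_+\chi_{p_0}\partial_2v_++\sum_j\zeta\big(\tfrac{x_1}\ep-j,\tfrac{x_2}\ep\big)B_j,\\
B_j=\bar v_{+,j}|_{x_2=0}+\big(x_1-\ep(j+\tfrac12)\big)\bar q_{*,j}+x_2\,\bar q_{+,j}-v_++\ep n_+(\bar q_{+,j}-\partial_2v_+).
\end{gather*}
The approximating function is
\begin{equation}\label{R}
R_\ep=v^\sharp+W+B .
\end{equation}
On the base of each trunk, the trace of $B$ equals the lower trace of $v^\sharp+W$ minus its upper trace. Thus $R_\ep$ belongs to $\cX:=L^2(\R;X)$.

Finally, let $\varrho=s/l_p$ in the stars of those nodes that meet a strong edge, and $\varrho=1$ elsewhere.

\begin{theorem}\label{main}
Let the tree be finite or infinite, and assume \eqref{geom}, \eqref{mon} and \eqref{M}. There are constants $C_0,\ep_0>0$, depending only on $\Omega_0,h_{e_0},l_{e_0},\Lambda,c_1,c_2$, such that for all $\ep<\ep_0$, all $T>0$ and all $\mu_e\ge0$
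\begin{equation}\label{A}
\max_{[0,T]}\|v_\ep-v\|_{L^2(\Omega_\ep)}+\big\|\varrho^{1/2}\nabla(v_\ep-R_\ep)\big\|_{L^2(\Omega_\ep\times(0,T))}\le C_0\,\ep M .
\end{equation}
If, in addition,
\begin{equation}\label{L}
|\kappa_e'(u)-\kappa_e'(0)|\le Lh_e|u|\qquad\text{for all $u\in\R$ and all strong edges }e,
\end{equation}
then
\begin{equation}\label{Bb}
\|v_\ep-R_\ep\|_{L^2(0,T;X)}\le C_0\,\ep M(1+LM).
\end{equation}
In particular, \eqref{Bb} holds with $L=0$ if there are no strong edges, or if $\kappa_e$ is linear on them.
\end{theorem}

\begin{proof}
{\bf I. Bounds for the correctors.}
Let $Q_{p,j}(t)$ be the mean of $|q_p|$ over the $j$-th interval. Then $|\bar q_{p,j}|\le Q_{p,j}$ and $\sum_j\ep Q_{p,j}^2\le\int_0^a|q_p|^2dx_1$. Lemma~\ref{l2} and \eqref{quarter} give, for every $\tau\le\infty$,
\begin{equation}\label{sum}
\sum_{p,j}d_p^3\Big(\|1_\tau\bar q_{p,j}\|_p^2+\int\big(l_p^{-1}+|t-\tau|^{-1/2}\big)Q_{p,j}^2\,dt\Big)\le C\ep^2M^2 .
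\end{equation}
In the star $(p,j)$, Propositions~\ref{pZ} and~\ref{pZs} give
\begin{equation}\label{W}
|W|\le Cd_p|\bar q_{p,j}|,\qquad E(W;\{s>\rho\})\le Cd_p^3\rho^{-1}|\bar q_{p,j}|^2\quad(0<\rho\le l_p).
\end{equation}
In the body, $|\bar q_{p_0,j}|$ is to be replaced here by its maximum over $j$ and the adjacent indices. The boundary energy on a weak edge is not part of $a_p$, but it satisfies
\begin{equation}\label{Ww}
\sigma_e\int W^2\le C\mu_ed_p^3l_p|\bar q_{p,j}|^2\le Cd_p^3l_p^{-1}|\bar q_{p,j}|^2 .
\end{equation}

The function $B_j$ vanishes if $v_+$ is affine. On the square $(\ep j,\ep(j+1))\times(0,\ep)$, the trace and Poincar\'e inequalities therefore give $\|B_j\|+\ep\|\nabla B_j\|\le C\ep^2\|\nabla^2v_+\|$. Moreover, $B|_{x_2=0}$ is obtained from $(q_+,q_*)$ by a time-independent linear operator of norm at most $C\ep$ in $L^2(0,a)$. Hence
\begin{equation}\label{B}
\|B\|^2_{L^2(\R;H^1(\Omega_0))}+\int_0^a\|1_\tau B(x_1,0,\cdot)\|_{p_0}^2dx_1\le C\ep^2M^2 .
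\end{equation}
We shall also use the following inequality on the circle $\R/2a\mathbb Z$. It follows directly from the double-integral formula for the $H^{1/2}$-norm:
\begin{equation}\label{half}
\ep^{-1}\|u-\bar u\|_{L^2}^2+\sum_j|\bar u_{j+1}-\bar u_j|^2\le C\|u\|^2_{H^{1/2}} .
\end{equation}
By Lemma~\ref{l1}, the even extension of $q_+$ and the odd extension of $q_*$ have norms at most $CM$ in $L^2(\R;H^{1/2})$.

\medskip
{\bf II. Residuals in the integral identity.}
Put $r=\partial_tv^\sharp+\mathcal AR_\ep-\mathcal F$. The correctors are not differentiated in time here. We write $\simeq$ for equality up to a functional of norm at most $C\ep M$ in $\cX^*=L^2(\R;X^*)$. We claim that
\begin{equation}\label{res}
\langle r,\psi\rangle\simeq\sum_{e\ \rm strong}\Big(\int_{G_e}y\,(\bar m_e-\bar m_e^0)\,\partial_1\psi+\sigma_e\int_{\Upsilon_e}\mathcal K_e\psi\Big),
\end{equation}
where $\mathcal K_e=\kappa_e(\bar v_e+W)-\kappa_e(\bar v_e)-\kappa_e'(0)W$.

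For a function $u$ on $D_e$,
\begin{equation}\label{avg}
\|u-\bar u\|^2_{L^2(G_e)}+d_e\|u-\bar u\|^2_{L^2(\Upsilon_e)}\le C\ep^2h_e\|\partial_1u\|^2_{L^2(D_e)} .
\end{equation}
By \eqref{avg}, \eqref{id}, \eqref{fr}, Lemma~\ref{l1} and part I, the following changes in $r$ are allowed under $\simeq$:
\begin{itemize}
\item $k(R_\ep)$, $k_e(R_\ep)$, $f_e$ are replaced by $k(v_+)$, $\overline{k_e(v_e)}$, $\bar f_e$, and $\nabla B$ is dropped;
\item $\frac{d_e}2\int_{\Upsilon_e}g_e\psi$ is replaced by $\int_{G_e}\bar g_e\psi$;
\item $\sigma_e\int_{\Upsilon_e}\kappa_e(\bar v_e)\psi$ is replaced by $\frac{d_e}2\int_{\Upsilon_e}\bar m_e\psi$.
\end{itemize}
The last change has squared $X^*$-norm at most $C\ep^2\sum h_e\mu_e\|\partial_1v_e\|^2$, so it is uniform in $\mu_e$. Also, by \eqref{half},
\[
\int_{x_2=0}(q_+-\bar q_+)\psi=\int_{x_2=0}(q_+-\bar q_+)(\psi-\bar\psi)\simeq0 .
\]
Now use the equation for $v_+$ and the averaged equations for $v_e$, integrate by parts, and apply \eqref{id}:
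\begin{equation}\label{res1}
\begin{split}
\langle r,\psi\rangle\simeq{}&-\sum_{p,j}\sum_{e\sim p}d_e\,\bar q_{p,e,j}\,\av\psi_e|_{s=0}+\sum_e\int_{G_e}y\,\bar m_e\,\partial_1\psi\\
&+\int\nabla W\cdot\nabla\psi+\sum_e\sigma_e\int_{\Upsilon_e}\big(\kappa_e(\bar v_e+W)-\kappa_e(\bar v_e)\big)\psi .
\end{split}
\end{equation}
Gradients of $W$ are taken separately in each $G_{e,j}$, including $e=+$.

The weak edges can be removed from the two sums $\sum_e$. For the second sum this follows from \eqref{Ww}. For the first, $h_e^2\mu_e\le C$ gives $\|y\bar m_e\|^2_{L^2(G_e)}\le C\ep^2h_e\mu_e\|v_e\|^2_{L^2(D_e)}$. To prove \eqref{res}, it remains to evaluate
\[
a(W,\psi):=\int\nabla W\cdot\nabla\psi+\sum_e\tfrac12d_e\lambda_e^2\int_{\Upsilon_e}W\psi .
\]

First replace $\tilde q_+$ by $\bar q_+$. Since $Z_0-n_+\in H^1(\Pi_+)$, this changes $\nabla W$ by a field of squared norm at most $C\ep^2\sum_j|\bar q_{+,j+1}-\bar q_{+,j}|^2$, which is allowed by \eqref{half}.

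Next write $W=\chi_pw$ in a star, and move $\chi_p$ from $w$ to $\psi$. In each rod this produces the term $\int\chi_p'(w\,\partial_s\psi-\psi\,\partial_sw)$. Put $\Xi=(d_p^3/l_p)^{1/2}|\bar q_{p,j}|$. By Propositions~\ref{pZ} and~\ref{pZs},
\[
\|\chi_p'w\|\le C\,\Xi,\qquad\|\chi_p'\partial_sw\|\le Cl_p^{-1}\Xi,\qquad
\|\chi_p'\av{\partial_sw}\|\le C\lambda_e\Xi\ \ \text{ if }\nu_e\le1 .
\]
Let $E_0$ be the energy $E$ of $\psi$ in the star. If $\nu_e>1$, then $\|\psi\|\le Cd_pE_0^{1/2}$ in this part of the rod, by \eqref{fr}. If $\nu_e\le1$, then $\|\psi-\av\psi\|\le Cd_pE_0^{1/2}$ and $\lambda_e\|\av\psi\|\le CE_0^{1/2}$, and $\av\psi$ pairs only with $\av{\partial_sw}$. In both cases the term is at most $C\,\Xi E_0^{1/2}$. By \eqref{sum}, the sum of these terms is $\simeq0$.

We can now use \eqref{Z} and \eqref{Zs} with the test function $\chi_p\psi$:
\begin{equation}\label{res2}
a(W,\psi)\simeq\sum_{p,j}\sum_{e\sim p}d_e\,\bar q_{p,e,j}\,\av\psi_e|_{s=0}-\sum_e\int_{G_e}y\,\bar m^0_e\,\partial_1\psi
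+\ep\sum_j\bar q_{*,j}(\Psi_{j+1}-\Psi_j),
\end{equation}
where $\Psi_j=\int_0^\infty\phi(z)(\chi_{p_0}\psi)(\ep j,\ep z)\,dz$.

To estimate the last sum, extend $\psi$ evenly and $q_*$ oddly to the circle; this doubles the sum. Let $\bar\psi_j$ be the averages of $\psi|_{x_2=0}$. The trace and Poincar\'e inequalities in $\Pi_+$ and the decay of $\phi$ give $\Psi_j=\bar\psi_j\int\phi+\Psi_j'$, where $\sum|\Psi_j'|^2\le C\|\psi\|^2_{H^1(\Omega_0)}$. After summation by parts, \eqref{half} bounds the contribution of $\Psi_j'$ by $C\ep\|q_*\|_{H^{1/2}}\|\psi\|_{H^1(\Omega_0)}$.

The difference quotient $D_\ep$ with step $\ep$ commutes with averaging. Hence
\[
\Big|\sum_j\bar q_{*,j}(\bar\psi_{j+1}-\bar\psi_j)\Big|
=\Big|\int q_*D_\ep\psi-\int(q_*-\bar q_*)D_\ep(\psi-\bar\psi)\Big|\le C\|q_*\|_{H^{1/2}}\|\psi\|_{H^{1/2}},
\]
by Fourier series for the first integral and by \eqref{half} for the second. So the last term of \eqref{res2} is $\simeq0$. Inserting \eqref{res2} into \eqref{res1} proves \eqref{res}.

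\medskip
{\bf III. Residuals on the strong edges.}
By Lemma~\ref{l3}(a) and \eqref{Phi}, we can write $r=r_1+r_2$, where $r_1\simeq0$ and
\begin{equation}\label{r2}
\langle r_2,\psi\rangle=\sum_{e\ \rm strong}\Big(\sum_{p\sim e}\int_{G_e}y\,\bar m_{e,p}\,\partial_1\psi+\sigma_e\int_{\Upsilon_e}\mathcal K_e\psi\Big).
\end{equation}
Here $|\bar m_{e,p}|\le C\lambda_eQ_{p,j}\ee^{-c\lambda_es}$ and $|\mathcal K_e|\le C|W|$.

Under \eqref{L}, the whole residual is small:
\begin{equation}\label{rL}
\|r\|_{\cX^*}\le C\ep M(1+LM).
\end{equation}
To see this, put $\mathsf a_e(t)=h_e\lambda_e\|v_e\|^2_{L^\infty(D_e)}$ and $\mathsf b_p(t)=h_p^3\int_0^a|q_p|^2dx_1$. By Minkowski's inequality and \eqref{quarter}, $\|\mathsf b_p\|_{L^2(\R)}\le CY_p$.

Let $H_e(x_1,t)^2=h_e\int_{I_e}(|\partial_2v_e|^2+\lambda_e^2v_e^2)\,dx_2$. Since $\lambda_el_e\ge c$,
\[
\mathsf a_e\le C\sup_{x_1}H_e^2\le C\|H_e\|_{L^2(0,a)}\|H_e\|_{H^1(0,a)} .
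\]
By Lemma~\ref{l1}, the first factor is at most $CM$ for all $t$, and the second has norm at most $CM$ in $L^2(\R)$. So $\|\mathsf a_e\|_{L^2(\R)}\le CM^2$.

We have $|\mathcal K_e|\le Lh_e(|\bar v_e|+|W|)|W|$. In the star $(p,j)$, \eqref{Z1} and \eqref{Z2} give $\sigma_e\int W^2\le Cd_p^2\min(1,d_p\lambda_e)|\bar q_{p,j}|^2$. Therefore
\[
\sigma_e\int_{\Upsilon_e}\mathcal K_e^2\le CL^2h_e^2\sum_{p\sim e}\sum_j\Big(\lambda_e\|v_e\|_{L^\infty}^2d_p^3|\bar q_{p,j}|^2+d_p^4|\bar q_{p,j}|^4\Big)
\le C\ep^2L^2\sum_{p\sim e}(\mathsf a_e\mathsf b_p+\mathsf b_p^2).
\]
In the last step we used $\sum_j|\bar q_{p,j}|^4\le(\sum_j|\bar q_{p,j}|^2)^2$. By Lemma~\ref{l3}(b),
\[
\|y(\bar m_e-\bar m_e^0)\|^2_{L^2(G_e)}\le C\ep^2h_e^3\int_0^a\Phi_e^2\,dx_1+C\ep^2L^2\sum_{p\sim e}\mathsf a_e\mathsf b_p .
\]
Integrate in $t$ and sum over $e$. Since $\sum_p(M^2Y_p+Y_p^2)\le CM^4$, we obtain \eqref{rL}.

\medskip
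{\bf IV. Time regularity of the correctors.}
Put $U=W+B$ and $[u]^2=\int|\omega|\,\|\hat u(\omega)\|^2_{L^2(\Omega_\ep)}d\omega$. We claim that for every $\tau\le\infty$
\begin{equation}\label{split}
1_\tau U=U_1+U_2,\qquad\|U_1\|_{\cX}+[U_2]\le C\ep M .
\end{equation}
In the stars of the node $p$ put $\rho=\min(l_p,|\omega|^{-1/2})$, and define $\widehat{U_2}=\chi(s/\rho)\,\widehat{1_\tau U}$. Then $\widehat{U_1}$ vanishes near $x_2=0$, so it has no jump there and belongs to $X$.

We have $|\omega|\le\rho^{-2}$. Also, $\widehat{1_\tau W}$ is given by the formula for $W$ with $\widehat{1_\tau q_p}$ in place of $q_p$, so \eqref{W} applies to it. Its contribution to $\|\widehat{U_1}\|_X^2+|\omega|\|\widehat{U_2}\|^2$ is thus at most
\[
C\sum_{p,j}d_p^3\rho^{-1}\big|\widehat{1_\tau\bar q_{p,j}}\big|^2 .
\]
The contribution of $b=\widehat{1_\tau B}$ is at most
\[
C\|b\|^2_{H^1(\Omega_0)}+C\rho^{-2}\|b\|^2_{L^2(\{x_2<\rho\})}\le C\|b\|^2_{H^1(\Omega_0)}+C\rho^{-1}\|b(\cdot,0)\|^2_{L^2(0,a)} .
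\]
Since $\rho^{-1}\le l_p^{-1}+|\omega|^{1/2}$, integration in $\omega$ together with \eqref{sum} and \eqref{B} proves \eqref{split}.

\medskip
{\bf V. The energy estimate.}
Write $\mathcal Av_\ep-\mathcal AR_\ep=A(t)(v_\ep-R_\ep)$. The linear operator $A(t)$ is obtained from $\mathcal A$ by replacing each nonlinearity with multiplication by its difference quotient, a measurable function with values in $[c_1,c_2]$. It is uniformly bounded and coercive on $X$.

Let $r=r_1+r_2$ be any splitting in $\cX^*$ whose terms vanish for $t<0$. Let $u_2\in\cX$ solve
\begin{equation}\label{u2}
\partial_tu_2+A(t)u_2=-r_2,\qquad u_2=0\ \text{ for }t\le0 .
\end{equation}
Put $u=v_\ep-v^\sharp-u_2$ and $w=u-U=v_\ep-R_\ep-u_2\in\cX$. Then $\partial_tu+A(t)w=-r_1$. We show that
\begin{equation}\label{en}
\sup_t\|u\|_{L^2(\Omega_\ep)}+\|w\|_{\cX}\le C\delta,\qquad\delta:=\ep M+\|r_1\|_{\cX^*} .
\end{equation}

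The functions $v_\ep,u_2$ belong to $\cX\cap H^1(\R;X^*)$, and $v^\sharp\in H^1(\R;L^2)$. Hence $u\in C(\R;L^2)$ and $[u]<\infty$. The equation gives $\|\partial_tu\|_{\cX^*}\le C(\delta+\|w\|_\cX)$. Inserting $u=w+U_1+U_2$, with $\tau=\infty$, into one factor of $[u]^2$ gives
\[
[u]^2\le\|\partial_tu\|_{\cX^*}\|w+U_1\|_\cX+[u][U_2].
\]
Thus $[u]\le C(\delta+\|w\|_\cX)$.

Fix $\tau$, and let $u^n$ be the mollifications of $u$ in time with an even kernel of width $1/n$. Write $\int(\partial_tu^n,1_\tau u)\,dt$ as a double integral over $(t,t')$. The region $t,t'<\tau$ contributes zero, because the derivative of the kernel is odd. The region $t<\tau<t'$ contributes $\frac12\|u(\tau)\|^2+o(1)$, by continuity of $u$. On the other hand, \eqref{split} gives
\[
\Big|\int(\partial_tu^n,1_\tau U)\,dt\Big|\le\|\partial_tu\|_{\cX^*}\|U_1\|_\cX+[u][U_2]\le C\delta(\delta+\|w\|_\cX).
\]
Letting $n\to\infty$ and using the equation, we get
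\[
\tfrac12\|u(\tau)\|^2\le\int_0^\tau\langle\partial_tu,w\rangle\,dt+C\delta(\delta+\|w\|_\cX)
\le-c\int_0^\tau\|w\|_X^2dt+C\delta(\delta+\|w\|_\cX).
\]
Letting $\tau\to\infty$ gives $\|w\|_\cX\le C\delta$, and \eqref{en} follows.

With $r_2=0$, the bounds \eqref{en} and \eqref{rL} prove \eqref{Bb}.

\medskip
{\bf VI. The weighted estimate.}
Now take $r_2$ from \eqref{r2}, so that $\delta\le C\ep M$. By \eqref{avg} and Lemma~\ref{l1}, $\sup_t\|v-v^\sharp\|_{L^2(\Omega_\ep)}\le C\ep M$. So \eqref{A} will follow from \eqref{en} and
\begin{equation}\label{scr}
\sup_t\|u_2\|^2_{L^2(\Omega_\ep)}+\iint\varrho\,|\nabla u_2|^2\le C\ep^2M^2 .
\end{equation}

For a strong edge put $\ell_e=\lambda_e^{-1}+d_e$. If $e\sim p$, then $\ell_e\asymp d_p/\hat\nu_e$ and $\ell_e\le Cl_p$. By \eqref{fr} and the one-dimensional trace inequality on an interval of length comparable to $\ell_e$, every rod $G_{e,j}$ satisfies
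\begin{equation}\label{tr}
\int_{s=s_0}\psi^2dx_1\le C\ell_e\,E\big(\psi;G_{e,j}\cap\{s_0<s<l_p\}\big),\qquad0\le s_0\le l_p/2 .
\end{equation}
For a node that meets strong edges, let $\ell_p$ be the least of their $\ell_e$. Combining \eqref{tr} with the trace and Poincar\'e inequalities in the part $\{s<d_p\}$ of the star gives
\begin{equation}\label{tr2}
\sum_{e\sim p}\int_{s=0}\psi^2dx_1\le C\ell_p\,E\big(\psi;\text{star }(p,j)\big).
\end{equation}

Fix $\tau>0$ and a constant $K\ge1$. For $t<\tau$, define in the stars of these nodes
\[
\theta=\Theta\Big(\frac{K\ell_p+s}{\rho_p}\Big),\qquad\rho_p=\min\big(l_p,\sqrt{\tau-t}\,\big),\qquad\Theta(x)=1-(1-x)_+^2,
\]
and let $\theta=1$ elsewhere. The weight $\theta$ is Lipschitz and nondecreasing in $s$. It equals $1$ for $t$ near $\tau$, and $\theta\ge\varrho$. Where $\theta<1$ and $s>0$,
\[
\partial_t\theta+\partial_s^2\theta\le\frac1{4\rho_p^2}-\frac2{\rho_p^2}<0 .
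\]
At $s=0$, the concavity of $\Theta$ gives $\partial_s\theta\le\theta/(K\ell_p)$.

Let $E_\theta$ be the energy $E(u_2)$ with the weight $\theta$ in all integrals. Test \eqref{u2} with $\theta u_2$, and integrate the term $\frac12\partial_s\theta\,\partial_s(u_2^2)$ by parts. By \eqref{tr2}, the resulting terms at $s=0$ are at most $CK^{-1}E_\theta$. We fix $K$ so large that they are absorbed. Then
\begin{equation}\label{we}
\tfrac12\|u_2(\tau)\|^2+c\int_0^\tau E_\theta\,dt\le\int_0^\tau|\langle r_2,\theta u_2\rangle|\,dt .
\end{equation}

Consider a strong edge $e$ in the star $(p,j)$. Write $Q=Q_{p,j}$ and $\bar m=\bar m_{e,p}$, and let $E'$ be the part of $E_\theta$ in this star. We show that its contribution to $\langle r_2,\theta u_2\rangle$ is at most
\begin{equation}\label{loc}
C\big(d_p^3\rho_p^{-1}Q^2\,E'\big)^{1/2}.
\end{equation}
Throughout we use $\theta\le C(\ell_e+s)/\rho_p$.

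For the term with $\mathcal K_e$, it suffices to note that
\[
\sigma_e\int\theta W^2\le Cd_p^3\rho_p^{-1}Q^2 .
\]
Indeed, $\gamma_e\int_{\Gamma_e}(\hat\nu_e^{-1}+z)Z^2\le C$, by \eqref{Z1} if $\nu_e\le1$ and by \eqref{Z2} if $\nu_e>1$. The same holds for $Z_*$.

For the term with $\bar m$, note that $\partial_1\theta=0$. If $\nu_e\le1$, then \eqref{loc} follows from
\[
\int\theta y^2\bar m^2\le Cd_p^3\rho_p^{-1}Q^2\int_0^\infty(\lambda_e^{-1}+s)\lambda_e^2\ee^{-c\lambda_es}ds\le Cd_p^3\rho_p^{-1}Q^2 .
\]
If $\nu_e>1$, then $\ell_e\asymp d_p$, and by \eqref{id} the term equals $d_e\int\theta\bar m(\{u_2\}-\av{u_2})\,ds$. Its first part is at most $C(d_e\mu_e^{-1}E'\int\theta\bar m^2ds)^{1/2}$, and
\[
d_e\mu_e^{-1}\int\theta\bar m^2ds\le Cd_p\rho_p^{-1}Q^2\big(d_p\lambda_e^{-1}+\lambda_e^{-2}\big)\le Cd_p^3\rho_p^{-1}Q^2 .
\]
For the second part, \eqref{tr} and the monotonicity of $\theta$ give $\theta\av{u_2}^2\le CE'$ on the support of $\bar m$. Moreover, $\int\theta^{1/2}|\bar m|\,ds\le C(d_p/\rho_p)^{1/2}Q$. This proves \eqref{loc}.

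Since $\rho_p^{-1}\le l_p^{-1}+|t-\tau|^{-1/2}$, the bounds \eqref{loc} and \eqref{sum} show that the right-hand side of \eqref{we} is at most $C\ep M(\int_0^\tau E_\theta\,dt)^{1/2}$. As $\tau$ is arbitrary, \eqref{scr} follows.

\medskip
{\bf VII. Infinite trees.}
Apply the result to the first $n$ generations, and denote the corresponding functions by $v_\ep^n,v^n,R^n_\ep$. Keep $\ep$ fixed. The energy bounds and Lemma~\ref{l1} are uniform in $n$.

By the Aubin--Lions lemma, a subsequence of $v^n_\ep$ converges strongly in $L^2$ on the body, on each rod and on its sides, over bounded time intervals. The same holds for each sheet of $v^n$, which is bounded in $H^1$ of space and time. Test functions for the infinite problems restrict to test functions for the truncated ones. By the Cauchy--Schwarz inequality, the contribution of distant generations is small uniformly in $n$. So the limits are the unique solutions $v_\ep$ and $v$.

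On each sheet $\partial_2^2v^n_e$ is bounded in $L^2$, and $v^n_+$ is bounded in $L^2(\R;H^2(S))$. Hence the fluxes $q_p$ of $v$ are defined and are the weak limits of those of $v^n$. Formula \eqref{R} is linear in $v$, so $R_\ep^n\to R_\ep$ weakly on the body and on each rod. Both estimates pass to the limit by lower semicontinuity.
\end{proof}

\begin{remark}
The estimate that is uniform in time is stated for $v_\ep-v$, because under \eqref{M} the fluxes need not be bounded in $t$. In the smooth setting of {\rm\cite{M14}} the correctors are $O(\ep)$ in this norm, so it makes no difference whether they are included.
\end{remark}

\section{Optimality of the estimates}\label{s6}

\begin{prop}\label{low}
Let $\Omega_0=(0,a)\times(0,H)$ and $\Omega'=(0,a)\times(H/2,H)$. Fix $T>0$ and a finite tree, and let $k,k_e,\kappa_e$ be the identity. The following hold for small $\ep$, with $c>0$ independent of $\ep$ and of the numbers $\mu_e\ge0$.

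{\rm(a)} There is a fixed $f_0\in C_c^\infty(\Omega_0\times(0,T))$ such that, with all other data zero,
\[
\|v_\ep-v\|_{L^2(\Omega'\times(0,T))}\ge c\,\ep .
\]

{\rm(b)} For each edge $e$ there is $g_e=g_e(t)$, depending on $\ep$ and $\mu_e$, with $\|g_e\|_{L^2(0,T)}=1$, such that, with all other data zero,
\[
\max_{[0,T]}\|v_\ep-v\|_{L^2(\Omega_\ep)}\ge c\min(\ep,\mu_e^{-1/2}).
\]
\end{prop}

Since $R_\ep=v$ in $\Omega'$, part (a) shows that the order $\ep$ is optimal in both \eqref{A} and \eqref{Bb}, whatever the absorption.

\begin{proof}
(a) Let $\varphi$ be the indicator of $\Omega'$, and first take $f_0=\varphi$ for $0<t<T$. At the point $\eta^2-1$, $\eta>1$, the Laplace transforms of $v_\ep$ and $v$ equal $(1-\ee^{-(\eta^2-1)T})/(\eta^2-1)$ times $u_\ep$ and $u$. Here $u_\ep,u$ solve the stationary problems with source $\varphi$ and volume reaction coefficient $\eta^2$.

The function $u$ does not depend on $x_1$. Put $q=\partial_2u_+(0)$. Then $q\,u_+(0)$ is the one-dimensional energy of $u$ on the tree, so $q\,u_+(0)\ge c\,u_+(0)^2$. Testing the equation in the body with $\cosh\eta(H-x_2)$ gives $H/2\le q\cosh\eta H+\eta u_+(0)\sinh\eta H$. Hence
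\begin{equation}\label{qlow}
|q|\ge c\,\eta^{-1}\ee^{-\eta H}.
\end{equation}

Let $\mathfrak b$ be the bilinear form of $E(\psi)+\eta^2\|\psi\|^2_{L^2}$. We have $u\in X$ and $\mathfrak b(u,u)=(\varphi,u)$, because the original and homogenized forms agree on functions independent of $x_1$. Therefore
\[
(\varphi,u_\ep-u)=\mathfrak b(u_\ep-u,u_\ep-u).
\]
Fix a smooth $\zeta_1$ with compact support in $(0,\frac{1-h_{e_0}}2)\times[0,1)$ and $\int\zeta_1(\xi_1,0)\,d\xi_1=1$. Let $\psi=\sum_j\zeta_1(x_1/\ep-j,x_2/\ep)$ in the body and $\psi=0$ in the rods. Then $\mathfrak b(u_\ep-u,\psi)=aq$ and $\mathfrak b(\psi,\psi)\le C\eta^2/\ep$. By the Cauchy--Schwarz inequality and \eqref{qlow}, for large $\eta$,
\[
\int_0^\infty\ee^{-(\eta^2-1)t}(\varphi,v_\ep-v)\,dt\ge c\,\ep\,\eta^{-6}\ee^{-2\eta H}.
\]
Estimate \eqref{A} holds for all times, so the part $t>T$ of this integral is at most $C\ep\,\ee^{-(\eta^2-1)T}$. Fixing a large $\eta$ gives the lower bound.

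The error is linear in $f_0$, and by \eqref{A} it is at most $C\ep\|f_0\|_{L^2}$. So the lower bound persists when $f_0$ is replaced by a function in $C_c^\infty$ that is close enough to it in $L^2$.

(b) Let $\tau=\delta\min(\ep^2,\mu_e^{-1})$ with a small $\delta>0$. Take $g_e=\tau^{-1/2}$ on $(0,\tau)$ and $g_e=0$ afterwards. Then $\|v(t)\|_{\mathbf V}\le C\tau^{1/2}$. Let $\mathcal D$ denote the error to be estimated.

Take $\psi=\psi_1(x_1/\ep)\psi_2(x_2)$ with smooth, nonnegative, nonzero factors. Here $\psi_1$ is $1$-periodic and supported in $J_e+\mathbb Z$, and $\psi_2\in C_c^\infty(I_e)$. Testing the two equations with $\psi$ gives
\[
\int v_e(\tau)\psi\ge c\tau^{1/2}-C(1+\mu_e)\tau^{3/2}\ge(c-C\delta)\tau^{1/2}
\]
and
\[
\Big|\int v_\ep(\tau)\psi\Big|=\Big|\int_0^\tau\!\!\int v_\ep(\Delta\psi-\psi)\Big|\le C\delta(\tau^{1/2}+\mathcal D).
\]
For a small fixed $\delta$ we conclude that $\mathcal D\ge c\tau^{1/2}$.
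\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The function $v_0$ solves \eqref{H} with
\[
\mu_e=2h_e^{-1}\delta_{\alpha_i,1},\qquad g_e=2h_e^{-1}\big(\delta_{\beta_i,1}g_0^{(i)}-\delta_{\alpha_i,1}\kappa_i(0)\big).
\]
By \eqref{power}, $\partial_1g_0^{(i)}\in L^2$. Let $\tilde v_\ep$ solve \eqref{P} with these data. For large $\Lambda$ all edges are weak, so Theorem~\ref{main} bounds both errors for $\tilde v_\ep$ by $C\ep$.

By monotonicity, the norm of $v_\ep-\tilde v_\ep$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$ is controlled by the boundary residuals of $\tilde v_\ep$. These are $\ep^{\alpha_i}\kappa_i(\tilde v_\ep)$ if $\alpha_i>1$, $\ep^{\beta_i}g^{(i)}_\ep$ if $\beta_i>1$, and $\ep(g_\ep^{(i)}-g_0^{(i)})$ if $\beta_i=1$. By \eqref{fr}, their norms in $L^2(0,T;H^1(\Omega_\ep)^*)$ are at most $C\ep^{\alpha_i-1}$, $C\ep^{\beta_i-1}$ and $C(\|g_\ep^{(i)}-g^{(i)}_0\|_{L^2}+\ep)$, respectively. The last $L^2$-norm is taken over the rods of level $i$ and over $(0,T)$.
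\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
On the levels with $\alpha_i<-1$, replace $g_e$ by zero in both \eqref{P} and \eqref{H}. By the energy estimates, in which the absorption terms are kept, each solution changes in $C([0,T];L^2)$ by at most
\[
C\sum_e\mu_e^{-1/2}\big(\|g_e\|_{L^2}+\ep\|\partial_1g_e\|_{L^2}\big)\le C\sum_{\alpha_i<-1}\ep^{\beta_i-(1+\alpha_i)/2},
\]
where the first sum runs over the edges of those levels. For the remaining data, \eqref{A} gives the bound $C(\ep+\sum_{\alpha_i\ge-1}\ep^{\beta_i})$. This proves \eqref{plane}.

The term $\ep$ is attained by Proposition~\ref{low}(a). The other terms are attained by Proposition~\ref{low}(b), after multiplication of the data by $\ep^{\beta_i-1}$.
\end{proof}

\begin{remark}
Condition \eqref{L} is used only to linearize $\kappa_e$ in the layers on strong edges. It is not needed for \eqref{A} or for the two corollaries. We leave open whether nonlinear inner problems would give the unweighted bound $C\ep M$ on strong edges without it.
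\end{remark}

\begin{thebibliography}{99}

\bibitem{ABDG} Y.~Amirat, O.~Bodart, U.~De~Maio, A.~Gaudiello, Asymptotic approximation of the solution of the Laplace equation in a domain with highly oscillating boundary, \emph{SIAM J. Math. Anal.} 35 (2004), 1598--1616.

\bibitem{AD} J.M.~Arrieta, J.~Dom\'inguez-de-Tena, A brush problem. Homogenization involving thin domains and PDEs in graphs, arXiv:2601.18430 (2026).

\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{GGM} A.~Gaudiello, O.~Guib\'e, F.~Murat, Homogenization of the brush problem with a source term in $L^1$, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1--64.

\bibitem{GM} A.~Gaudiello, T.~Mel'nyk, Homogenization of a nonlinear monotone problem with a big nonlinear Signorini boundary interaction in a domain with highly rough boundary, \emph{Nonlinearity} 32 (2019), 5150--5169.

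\bibitem{Kap} S.~Kaplan, Abstract boundary value problems for linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 20 (1966), 395--419.

\bibitem{LM} J.-L.~Lions, E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vols.~I, II, Springer, 1972.

\bibitem{M99} T.A.~Mel'nyk, Homogenization of the Poisson equation in a thick periodic junction, \emph{Z. Anal. Anwend.} 18 (1999), 953--975.

\bibitem{M14} T.A.~Mel'nyk, Asymptotic approximation for the solution to a semi-linear parabolic problem in a thick fractal junction, arXiv:1408.2717 (2014); see also \emph{J. Math. Anal. Appl.} 424 (2015), 1237--1260.

\bibitem{MS} T.~Mel'nyk, D.~Sadovyi, \emph{Multiple-Scale Analysis of Boundary-Value Problems in Thick Multi-Level Junctions of Type 3:2:2}, Springer, 2019.

\bibitem{PWZ} Y.~Pinchover, G.~Wolansky, D.~Zelig, Spectral properties of Schr\"odinger operators defined on $N$-dimensional infinite trees, arXiv:math/0608716 (2006).

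\bibitem{Sh} R.E.~Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, Amer. Math. Soc., 1997.

\bibitem{St} G.~Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965), 189--257.

\end{thebibliography}

\end{document}
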